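\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Embedding Tangent Categories in the\\ Coalgebras of Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ox}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\br}[1]{\langle #1\rangle}
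\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\maketitle

\begin{abstract}
The algebras of a codifferential category carry a calculus of {\it $T$-derivations}, and this makes the opposite of their category a {\it tangent category}. Dually, the coalgebras of a differential category form a tangent category. We study the converse problem: which tangent categories embed fully in one of this form?

The answer is given by a version of Sweedler's {\it measuring coalgebras}. A small tangent category embeds in the coalgebras of a cocomplete differential category exactly when its tangent structure comes from an enrichment in the coalgebras of the initial monoidal differential modality. The target can then be chosen to be a closed model of differential linear logic. Negatives are not assumed.

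Over a field of characteristic zero, cocompleteness is not needed, and the tangent categories which embed are exactly those which embed in the microlinear objects of a model of synthetic differential geometry. The same construction turns the $T$-derivations and K\"ahler $T$-differentials of any codifferential category over such a field into {\it ordinary} derivations and K\"ahler differentials in another monoidal category.

Finally, we construct a tangent category with no faithful tangent functor to the coalgebras of any differential category, although each of its hom-objects occurs in such a category of coalgebras. So embeddability cannot be decided one hom-object at a time.
\end{abstract}

\section{Introduction}

{\it Differential categories} \cite{BCS} describe differentiation algebraically, in the form in which it occurs in differential linear logic \cite{ER}. In the dual, {\it codifferential} form, one has a monad $T$ whose free algebras are algebras of functions, together with an operator differentiating those functions. Blute, Lucyshyn-Wright and O'Neill \cite{BLO} showed that a $T$-algebra $A$ has an infinitesimal extension $W(A,M)$ by each of its modules. They used it to define {\it $T$-derivations}, which obey a chain rule with respect to $T$, and they constructed universal ones. For the symmetric algebra monad these are the classical derivations. For the free $C^\infty$-ring monad \cite{CLLW} they are the derivations of Dubuc and Kock \cite{DK}. See \cite{LS} for recent work on this notion.

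{\it Tangent categories} \cite{Ros,CC} start from the geometric side, by axiomatizing the tangent bundle functor. Cockett, Lemay and Lucyshyn-Wright \cite{CLL} joined the two theories. Starting from the extensions $W(A,A)$, they showed that the opposite of the category of $T$-algebras is a tangent category, provided that certain coequalizers exist. We call it $\Aff(T)$, since it is the category of affine schemes when $T$ is the symmetric algebra monad. Dually, it is the category of coalgebras of a differential category. They also raised the converse question: does a given tangent category embed in one of this form? This asks how much of abstract differential geometry is accounted for by $T$-derivations.

Two neighbouring questions have positive answers. Garner \cite{Gar} embedded every small tangent category in a representable one, but his target does not come from a differential category. Garner and Lemay \cite{GL} embedded every small {\it cartesian differential category} \cite{BCS2} in the coKleisli category of a differential category. That theorem covers the tangent categories whose objects are linear spaces.

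The present paper answers the question for general tangent categories. Garner showed that a tangent category is enriched in {\it Weil spaces}, which record the infinitesimal families of maps between two objects. We show that the $T$-algebras have a finer enrichment, in the coalgebras of the comonad $Q$ of \cite{GL}. We call a tangent category {\it measurable} if its enrichment can be refined in this way, compatibly with tangent bundles. Our main result, Theorem \ref{main}, says that measurability is necessary and sufficient for an embedding. Moreover, the target can always be taken to be a closed model of differential linear logic. The theorem contains that of Garner and Lemay. It also applies to smooth manifolds and to affine $C^\infty$-schemes, although the modality defining the latter is not monoidal.

Over a field of characteristic zero the criterion becomes geometric. By Theorem \ref{sdg}, a tangent category embeds if and only if it embeds in a category with Weil functors for all Weil algebras, and if and only if it embeds in the microlinear objects of a model of synthetic differential geometry. Thus differential linear logic and synthetic differential geometry give rise to the same small tangent categories, up to taking full subcategories. Over an algebraically closed field, the symmetric algebra monad already produces all of them.

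We then return to derivations. A $T$-derivation satisfies the Leibniz rule, but in general the chain rule is strictly stronger. Theorem \ref{ordinary} shows that, in characteristic zero, the difference disappears after a change of monoidal category. The $T$-algebras and their modules embed fully among the commutative algebras and modules of an abelian monoidal category. Under this embedding, $T$-derivations become exactly the ordinary derivations, and modules of K\"ahler $T$-differentials become ordinary K\"ahler modules.

Measurability asks for the existence of extra structure, and one might hope to replace it by a condition on the individual Weil spaces of maps. Theorem \ref{counter} shows that this is impossible. It gives a tangent category, built from affine $\QQ$-schemes, which has no faithful tangent functor to any $\Aff(T)$, although each of its Weil spaces of maps occurs in one. In particular, not every tangent category embeds.

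For a general rig of scalars, the necessity half of Theorem \ref{main} uses a mild hypothesis on the codifferential category (Definition \ref{admissible}), and we do not know whether it can be dropped. No such hypothesis is needed over a field of characteristic zero, or in Theorem \ref{counter}.

Several of our tools come from earlier work. The plan of finding an enrichment and then applying the Yoneda embedding is that of \cite{Gar,GL}. Measuring coalgebras for ordinary algebras are due to Sweedler \cite{Sw}; see \cite{Bat,HLV} for measuring comodules and for the resulting enrichments. Cofree coalgebras as a model of differential linear logic are studied in \cite{CM}. The tensor product of modules over a category enriched in coalgebras appears in \cite{BCV}. The last section uses a nonzero nilpotent function with zero differential, a phenomenon going back to Reiffen \cite{Rei}.

\section{Derivations and tangent structure}

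This section fixes notation and states the results that we take from the literature. Throughout, $k$ is a nonzero commutative rig; the case $k=\NN$ is the usual additive setting. We write $f;g$ for $f$ followed by $g$. Ordinary algebras are commutative, and comonoids are cocommutative. For enriched categories we follow \cite{Kel}.

\subsection{Codifferential categories}

\begin{defn}
A {\it $k$-linear codifferential category} is a symmetric monoidal category $\cC$, enriched in $k$-modules, with bilinear tensor product and finite biproducts, together with the following data. There is a monad $(T,\mu,\eta)$. Each $TC$ has a natural algebra structure $(m,e)$, for which $\mu$ is an algebra map. There is a natural derivation $d\colon TC\to TC\ox C$ such that
\[\eta;d=e\ox 1,\qquad \mu;d=d;\mu\ox d;m\ox 1,\]
and such that $d;d\ox 1$ is symmetric in its last two factors.

The dual structure is a {\it differential category} $\cL$, with comonad $!$. We call $\cL$ a {\it closed model} of differential linear logic if it is locally presentable and monoidal closed, and $!$ is an accessible monoidal coalgebra modality in the sense of \cite{BCLS}.
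\end{defn}

The symmetry condition is the interchange rule. It is absent from \cite{BLO}, but it is part of the current definition \cite{BCLS} and is assumed in \cite{CLL}.

Each $T$-algebra $(A,\nu)$ is an algebra, and maps of $T$-algebras are algebra maps \cite[Theorem 2.12]{BLO}. A {\it $T$-derivation} into an $A$-module $(M,\bullet)$ is a map $\del\colon A\to M$ with $\nu;\del=d;\nu\ox\del;\bullet$. The codomain of a universal one is written $\Omega^T_A$.

\begin{prop}[{\cite[Section 4]{BLO}}]\label{W}
Let $A$ be a $T$-algebra and $M$ an $A$-module.
\begin{enumerate}
\item The maps $\beta_1=T\pi_1;\nu$ and $\beta_2=d;T\pi_1\ox\pi_2;\nu\ox1;\bullet$ make $A\oplus M$ into a $T$-algebra $W(A,M)$. Its associated algebra is the square-zero extension of $A$ by $M$.
\item If $g\colon A\to B$ is a $T$-algebra map, $M'$ is a $B$-module and $h\colon M\to M'$ is $A$-linear, then $g\oplus h\colon W(A,M)\to W(B,M')$ is a $T$-algebra map.
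\item A map $(g,\del)\colon A\to W(B,M')$ is a $T$-algebra map if and only if $g$ is one and $\del$ is a $T$-derivation along $g$. In particular, $T$-derivations satisfy the Leibniz rule.
\end{enumerate}
\end{prop}

\subsection{Tangent categories}

Put $R_n=\NN[\eps_1,\dots,\eps_n]/(\eps_i\eps_j)_{i\le j}$. Let $\cW$ be the category of finite tensor products of the $R_n$ and rig homomorphisms. We write
\[Z_n=R_1^{\ox n}=\NN[\eps_1,\dots,\eps_n]/(\eps_1^2,\dots,\eps_n^2).\]
Each $R\in\cW$ has a basis of monomials. For an object $B$ of a category with biproducts, $B[R]$ is the sum of copies of $B$ indexed by this basis, and $B[\eps]=B[R_1]$.

The category of {\it Weil spaces} is $\cP=[\cW,\mathrm{Set}]$. It is cartesian closed. The representable functors satisfy $yR\times yR'=y(R\ox R')$, so $Y^{yR}(R')=Y(R\ox R')$. The {\it tangent limits} in $\cW$ are the fibre powers $R\ox R_n$ of $R\ox R_1$ over $R$, and the equalizers $R\ox R_2\to R\ox Z_2\rightrightarrows R\ox R_1$ expressing universality of the vertical lift.

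\begin{thm}[Leung \cite{Leu}, Garner \cite{Gar}]
A tangent structure on a category $\cX$ amounts to an action $(R,Y)\mapsto J_RY$ of $(\cW,\ox)$ which preserves tangent limits in $R$. Setting $\cX(X,Y)(R)=\cX(X,J_RY)$ identifies tangent categories with the $\cP$-categories which have powers $J_RY$ by the $yR$ and whose hom-objects preserve tangent limits. Strong tangent functors correspond to $\cP$-functors preserving these powers.
\end{thm}

The tangent bundle is $J=J_{R_1}$. All our tangent functors are strong, and an {\it embedding} is a fully faithful tangent functor.

\begin{thm}[{\cite[Sections 5 and 6]{CLL}}]\label{cll}
Let $\cC$ be a codifferential category. The action $B\mapsto B[R]$ lifts to a tangent structure on the category $\cC^T$ of $T$-algebras, with $B[\eps]=W(B,B)$. If $\cC^T$ has reflexive coequalizers, then the functors $(-)[R]$ have left adjoints $L_R$, and these give a tangent structure on $(\cC^T)^\op$.
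\end{thm}

We write $\Aff(T)$ for this last tangent category. Whenever we use this notation, we assume that $\cC^T$ has reflexive coequalizers. Since $\cC^T(L_RA,B)\cong\cC^T(A,B[R])$, the $\cP$-category $\Aff(T)$ is the opposite of the $\cP$-category $\cC^T$. When $\cC=\cL^\op$, it is the category $\cL^!$ of $!$-coalgebras.

\section{The distribution comonad}

Our base of enrichment comes from the comonad $Q$ of \cite{GL}, the initial monoidal differential modality on $k$-modules. One can think of $QM$ as the module of distributions on $M$ with finite support. We describe it in terms of Weil spaces, which makes the later calculations short.

\subsection{Formal maps}

For a $k$-module $M$, let $UM$ be the Weil space $R\mapsto M[R]$.

\begin{defn}
A {\it formal map} from $M$ to $M'$ is a natural transformation $UM\to UM'$ whose components at the $Z_n$ commute with the substitutions $\eps_i\mapsto\lambda\eps_i$ for $\lambda\in k$. When $k=\NN$, every natural transformation is formal.
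\end{defn}

Let $QM=\bigoplus_{m\in M}\Sym(M)$, and write $\br{m;v_1,\dots,v_n}$ for the product $v_1\cdots v_n$ in the summand indexed by $m$. Every $x\in M[R]$ can be written as $m+\sum_i v_ia_i$, with $m,v_i\in M$ and with $a_i\in R$ of square zero. Put
\begin{equation}\label{bracket}
\br{x}=\sum_{I}\br{m;(v_i)_{i\in I}}\prod_{i\in I}a_i\ \in\ (QM)[R],
\end{equation}
where $I$ ranges over all sets of indices. Linear and multilinear maps will be extended $R$-linearly without comment.

\begin{lem}\label{taylor}
The assignment $x\mapsto\br{x}$ is a well-defined formal map. Every formal map from $M$ to $M'$ has the form $x\mapsto l\br{x}$ for a unique linear map $l\colon QM\to M'$.
\end{lem}

\begin{proof}
There is no cancellation in $R$, so an element of square zero is a sum of nonconstant monomials whose pairwise products vanish. The sum (\ref{bracket}) is unchanged if we split a pair $(v,a+a')$ into $(v,a)$ and $(v,a')$, merge $(v,a)$ and $(v',a)$ into $(v+v',a)$, or omit a pair with a zero entry. These moves reduce any expression for $x$ to its expansion in monomials. So $\br x$ is well defined, and it is then clearly natural and formal.

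Given a formal map $f$, let $l\br{m;v_1,\dots,v_n}$ be the coefficient of $\eps_1\cdots\eps_n$ in $f(m+\sum v_i\eps_i)$. This is symmetric in the $v_i$ by naturality for permutations, and homogeneous because $f$ is formal. It is additive in $v_n$ by naturality for the two projections and the sum $Z_{n-1}\ox R_2\to Z_n$. Naturality for the maps killing some of the $\eps_i$ gives $f(x)=l\br x$ for $x=m+\sum v_i\eps_i$. Every other $x$ is the image of such an element under a map $Z_n\to R$. Finally, $l$ is unique because the coefficients of the elements $\br x$ span $QM$.
\end{proof}

By the lemma, and the isomorphism $Q(M\oplus M')\cong QM\ox QM'$, we may define linear maps by
\begin{gather*}
Qf\br x=\br{fx},\qquad \kappa\br x=x,\qquad \delta\br x=\br{\br x},\\
\Delta\br x=\br x\ox\br x,\qquad e\br x=1,\qquad \phi(\br x\ox\br y)=\br{x\ox y},\qquad \phi_0(1)=\br1.
\end{gather*}
Explicitly, $\delta\br{m;v_1,\dots,v_n}$ is the sum, over the partitions $I_1,\dots,I_r$ of $\{1,\dots,n\}$, of the elements $\br{\br m;\br{m;v_{I_1}},\dots,\br{m;v_{I_r}}}$. Let $d\colon QM\ox M\to QM$ be multiplication in each summand. Then (\ref{bracket}) gives
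\begin{equation}\label{dformula}
\br{x+v\eps}=\br x+d(\br x\ox v)\,\eps\qquad(x,v\in M[R]).
\end{equation}

\begin{prop}[{cf.\ \cite{GL}}]
These maps make $Q$ a finitary monoidal differential modality on $k$-modules, with counit $\kappa$. Its coKleisli maps are the formal maps. In Sweedler's notation for $\Delta$,
\begin{equation}\label{monrule}
\phi\bigl(p\ox d(q\ox v)\bigr)=\sum d\bigl(\phi(p_1\ox q)\ox(\kappa p_2\ox v)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Equations may be tested on the elements $\br x$, where the axioms not involving $d$ are immediate. Applying $e$, $\Delta$, $\kappa$ and $\delta$ to (\ref{dformula}) and comparing coefficients of $\eps$ gives the constant, Leibniz, linear and chain rules. Interchange holds because $\Sym(M)$ is commutative. Equation (\ref{monrule}) is the coefficient of $\eps$ in $\phi(\br x\ox\br{y+v\eps})=\br{x\ox y+(x\ox v)\eps}$.
\end{proof}

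\subsection{Coalgebras}

Let $\cV$ be the category of $Q$-coalgebras $(E,\omega)$, which we simply call {\it coalgebras}. It is locally presentable, since $Q$ is accessible. Since $Q$ is a monoidal coalgebra modality, each coalgebra is a comonoid and the product in $\cV$ is $\ox$. Colimits are computed in $k$-modules, so $\cV$ is cartesian closed. For a coalgebra $E$ and a module $M$ we have
\begin{equation}\label{exp}
(QM)^E\cong Q\Hom_k(E,M),
\end{equation}
since both sides represent $E'\mapsto\Hom_k(E'\ox E,M)$.

For $R\in\cW$ let $D_R=\Hom_\NN(R,k)$, with canonical element $g_R\in D_R[R]$. The rule $\omega g_R=\br{g_R}$ makes $D_R$ a coalgebra, and $D_{R\ox R'}=D_R\times D_{R'}$. We write $D=D_{R_1}$, with basis $1^*,\eps^*$. The {\it nerve} of a coalgebra is the Weil space
\[NE(R)=\cV(D_R,E)=\{x\in E[R]\mid \omega x=\br x\}.\]
The functor $N$ preserves limits, and satisfies $N(E^{D_R})=(NE)^{yR}$ and $NQM=UM$. It has a left adjoint $K$ with $K(yR)=D_R$. By cocontinuity, $K(Y\times yR)=KY\times D_R$.

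Now let $k$ be a field of characteristic zero. A {\it Weil $k$-algebra} is a finite-dimensional local $k$-algebra with residue field $k$. Let $\cP_k$ be the category of functors from Weil $k$-algebras to sets.

\begin{prop}\label{pointed}
Over a field of characteristic zero, $\cV$ is the category of pointed cocommutative $k$-coalgebras. The functor $N_k\colon\cV\to\cP_k$ given by $N_kE(S)=\cV(S^*,E)$ is an equivalence onto the functors which preserve pullbacks.
\end{prop}

\begin{proof}
We use three facts from \cite{Sw}. A coalgebra in the classical sense is the directed union of its finite-dimensional subcoalgebras. A pointed cocommutative one is the direct sum of its irreducible components. In characteristic zero, $\Sym(M)$ is the cofree pointed irreducible cocommutative coalgebra on $M$.

By the last two facts, $\kappa\colon QM\to M$ exhibits $QM$ as the cofree pointed cocommutative coalgebra. So a pointed $E$ has exactly one comonoid map $E\to QE$ lifting the identity. By uniqueness of lifts, this is a $Q$-coalgebra structure preserved by all comonoid maps. Conversely, a $Q$-coalgebra $E$ is a subcomonoid of $QE$ and so is pointed.

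A functor preserving pullbacks is the sum of its fibres over its value at $k$. Each fibre is left exact, hence a filtered colimit of representables. By the first fact, such colimits correspond to pointed irreducible coalgebras.
\end{proof}

\section{$T$-measurings}

We now show that the $T$-algebras of a $k$-linear codifferential category $\cC$ are enriched in $\cV$. A group-like element of a hom-coalgebra will be a $T$-algebra map, and a primitive element will be a $T$-derivation.

\subsection{Universal $T$-measurings}

Since $Q$ is monoidal, there is a $\cV$-category $\cC_Q$ with the objects of $\cC$ and with hom-objects $Q\,\cC(X,Y)$. The nerve carries it to the $\cP$-category with hom-objects $U\cC(X,Y)$, which is $\cC$ with the tangent structure $Y\mapsto Y[R]$.

\begin{lem}\label{vmonad}
The monad $T$ underlies a $\cV$-monad on $\cC_Q$.
\end{lem}

\begin{proof}
By Theorem \ref{cll}, the forgetful functor $\cC^T\to\cC$ is a $\cP$-functor. The bijections $\cC^T(TX,B[R])\cong\cC(X,B[R])$ are natural in $R$, so it has a left $\cP$-adjoint. Thus $T$ is a $\cP$-monad. It sends $f\colon X\to Y[R]$ to the $T$-algebra map $T_Rf\colon TX\to(TY)[R]$ extending $f;\eta[R]$.

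By Proposition \ref{W}(2), each substitution $\eps_i\mapsto\lambda\eps_i$ is a $T$-algebra endomorphism of $(TY)[Z_n]$. So $f\mapsto T_Rf$ is a formal map, and it comes from a coalgebra map $Q\,\cC(X,Y)\to Q\,\cC(TX,TY)$. The cofree coalgebras are closed under finite products, and $N$ is faithful on them by Lemma \ref{taylor}. The equations for a $\cV$-monad therefore follow from those for a $\cP$-monad.
\end{proof}

\begin{defn}
For $T$-algebras $A$ and $B$, let $\Phi(A,B)$ be the equalizer in $\cV$ of the two maps
\[Q\,\cC(A,B)\rightrightarrows Q\,\cC(TA,B)\]
given by the formal maps $f\mapsto\nu_A;f$ and $f\mapsto T_Rf;\nu_B[R]$. A {\it $T$-measuring} from $A$ to $B$ by a coalgebra $E$ is a coalgebra map $E\to\Phi(A,B)$. We write $\pi\colon\Phi(A,B)\to\cC(A,B)$ for the equalizer map followed by $\kappa$.
\end{defn}

\begin{thm}\label{enrich}
The coalgebras $\Phi(A,B)$ are the hom-objects of a $\cV$-category of $T$-algebras, with the following properties.
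\begin{enumerate}
\item The linear maps $\pi$ preserve composition and identities, and a $T$-measuring is determined by its composite with $\pi$.
\item Suppose that $E$ is free of finite rank as a module, or that $\cC$ is complete. Then every $T$-algebra $B$ has a power $B^E$, whose underlying object represents $\Hom_k(E,\cC(-,B))$.
\item The nerve carries this $\cV$-category to the tangent category $\cC^T$, and $B^{D_R}=B[R]$.
\end{enumerate}
\end{thm}

\begin{proof}
This is the Eilenberg--Moore $\cV$-category of the monad of Lemma \ref{vmonad}; see \cite[Chapter II]{Dub}. Its forgetful $\cV$-functor to $\cC_Q$ is monic on hom-objects and creates powers. This gives (1), since $\kappa$ is monoidal.

Under either hypothesis of (2), the functor $\Hom_k(E,\cC(-,B))$ is representable. By (\ref{exp}), a representing object is a power in $\cC_Q$, and (2) follows.

For (3), note that $T_Rf;\nu_B[R]$ is the $T$-algebra map $TA\to B[R]$ extending $f$. It equals $\nu_A;f$ exactly when $f$ is a $T$-algebra map. So $N\Phi(A,B)(R)=\cC^T(A,B[R])$. The two compositions agree because both are inherited from $\cC$.
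\end{proof}

\subsection{Tangent bundles as powers}

Suppose that $\cC^T$ has reflexive coequalizers. The unit $A\to(L_RA)[R]$ is a coalgebra map $D_R\to\Phi(A,L_RA)$. Composing with it gives a comparison
\[\chi\colon\Phi(L_RA,B)\longrightarrow\Phi(A,B)^{D_R}.\]

\begin{lem}\label{weak}
If the power $B^E$ exists, then $\chi$ induces a bijection on coalgebra maps out of $E$. In particular this holds whenever $E$ is free of finite rank.
\end{lem}

\begin{proof}
The induced function is the composite
\[\cV(E,\Phi(L_RA,B))\cong\cC^T(L_RA,B^E)\cong\cC^T(A,B^E[R])\cong\cV(E\times D_R,\Phi(A,B)).\qedhere\]
\end{proof}

\begin{defn}\label{admissible}
We call $\cC$ {\it admissible} if $\cC^T$ has reflexive coequalizers and at least one of the following holds:
\begin{enumerate}
\item[(a)] $\cC$ is complete;
\item[(b)] $\cC$ has reflexive coequalizers and $T$ preserves them;
\item[(c)] $k$ is a field of characteristic zero.
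\end{enumerate}
\end{defn}

\begin{thm}\label{powers}
If $\cC$ is admissible, then $\chi$ is invertible. Thus $L_RA$ is the power of $A$ by $D_R$ in the opposite of the $\cV$-category of $T$-algebras.
\end{thm}

\begin{proof}
In case (a), Lemma \ref{weak} applies to every $E$. In case (c), it applies to the finite-dimensional $E$, and every coalgebra is a colimit of these.

In case (b), reflexive coequalizers of $T$-algebras are computed in $\cC$. The functor $Q$ from modules to $\cV$ is a right adjoint, so both $Q\,\cC(-,B)$ and $Q\,\cC(T-,B)$ take these coequalizers to equalizers. Hence so does $\Phi(-,B)$. Also $L_R$ and $(-)^{D_R}$ are left and right adjoints respectively. We may therefore assume that $A=TX$ is free. Then $L_RA$ is free on a sum of copies of $X$ indexed by the monomials of $R$. Since $\Phi(TX,B)\cong Q\,\cC(X,B)$, the map $\chi$ is the isomorphism (\ref{exp}) for $E=D_R$ and $M=\cC(X,B)$.
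\end{proof}

\section{The embedding theorem}

The previous section found a structure which every tangent subcategory of $\Aff(T)$ inherits. We now show that this structure suffices to build a differential category.

\begin{defn}
A tangent category $\cX$ is {\it measurable over $k$} if, as a $\cP$-category, it is the image under $N$ of a $\cV$-category $\bX$ which has powers by all the $D_R$. These powers are then the objects $J_RY$, since $N$ carries powers by $D_R$ to powers by $yR$.
\end{defn}

\subsection{Presheaves of coalgebras}

Let $\bX$ be a small $\cV$-category. Forgetting the coalgebra structures gives a $k$-linear category. Let $\cL$ be its category of linear presheaves. An object $F$ consists of modules $F(X)$ with associative and unital actions $\bX(X,Y)\ox F(Y)\to F(X)$, written $h\ox x\mapsto h\cdot x$. Give $\cL$ the pointwise tensor product, with
\[h\cdot(x\ox x')=\sum h_1\cdot x\ox h_2\cdot x'.\]
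The unit is the constant presheaf $k$, on which $h$ acts by $e(h)$.

\begin{prop}\label{model}
The formula $(!F)(X)=Q(F(X))$ makes $\cL$ a closed model of differential linear logic. Its tangent category of coalgebras $\cL^!$ is the image under $N$ of the presheaf $\cV$-category $[\bX^\op,\cV]$.
\end{prop}

\begin{proof}
Composition and identities in $\bX$ are comonoid maps, so $\cL$ is symmetric monoidal. It is locally presentable and $\ox$ is cocontinuous in each variable, so it is closed.

\smallskip\noindent{\it The modality.} An object of $[\bX^\op,\cV]$ is an object $P$ of $\cL$ with a coalgebra structure on each $P(X)$, such that the actions are coalgebra maps. Products of such objects are pointwise, so the forgetful functor to $\cL$ carries products to tensor products.

For $F\in\cL$, let $\bX(X,Y)$ act on $QF(Y)$ by the unique coalgebra map lifting $h\ox q\mapsto h\cdot\kappa q$. By uniqueness of lifts, this action is associative and unital. For the same reason, the pointwise transposes of a map $P\to F$ in $\cL$ are equivariant. So we have a right adjoint to the forgetful functor, and it induces the comonad $!$. This is an adjunction between a cartesian and a symmetric monoidal category with strong monoidal left adjoint. Hence $!$ is a monoidal coalgebra modality \cite{Ben}. Its structure maps are pointwise those of $Q$, and it is finitary.

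A $!$-coalgebra is an $F$ with coalgebra structures $\omega$ on the $F(X)$ such that $\omega(h\cdot x)=h\cdot\omega x$. The right-hand side is the coalgebra map $\bX(X,Y)\ox F(Y)\to QF(X)$ lifting the action. So the equation says that the action is a coalgebra map. Thus $\cL^!$ is the underlying category of $[\bX^\op,\cV]$.

\smallskip\noindent{\it The deriving transform.} If $\alpha$ is the action on $F$, the action on $!F$ is $h\cdot q=Q\alpha\,\phi(\omega h\ox q)$. We have $\sum(\omega h)_1\ox\kappa(\omega h)_2=\sum\omega h_1\ox h_2$. So (\ref{monrule}) and naturality of $d$ give
\[h\cdot d(q\ox v)=\sum d(h_1\cdot q\ox h_2\cdot v).\]
Hence $d$ is a map $!F\ox F\to{!F}$ in $\cL$. Its axioms hold because they hold pointwise.

\smallskip\noindent{\it The tangent structure.} By Theorem \ref{cll}, $J_R$ on $\cL^!$ is right adjoint to a lifting of $P\mapsto P\ox D_R$. We claim that this lifting is the product $P\times D_R$. For $R=R_1$, write $\iota_1x=x\ox1^*$ and $\iota_2x=x\ox\eps^*$. Equation (\ref{dformula}) gives
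\[\phi(\br x\ox\omega g_{R_1})=\br{\iota_1x+(\iota_2x)\eps}=\br{\iota_1x}+d(\br{\iota_1x}\ox\iota_2x)\,\eps.\]
So the structure map of $P(X)\times D$ is
\[p\ox1^*\mapsto Q\iota_1(\omega p),\qquad p\ox\eps^*\mapsto\sum d\bigl(Q\iota_1(\omega p_1)\ox\iota_2p_2\bigr).\]
These are the duals of $\beta_1$ and $\beta_2$, which proves the claim for $R_1$. For $R_n$, both structures are the wide pushout of $n$ copies of $P\times D$ under $P$. The general case follows by iteration, and the maps induced by morphisms of $\cW$ agree because they agree in $\cL$. Therefore $\cL^!(P,J_RP')\cong\cL^!(P\times D_R,P')$, which is the nerve of the $\cV$-valued hom of presheaves.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For a small tangent category $\cX$ and a nonzero commutative rig $k$, the following are equivalent.
\begin{enumerate}
\item $\cX$ embeds in $\Aff(T)$ for some admissible $k$-linear codifferential category.
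\item $\cX$ is measurable over $k$.
\item $\cX$ embeds in the coalgebras of a $k$-linear closed model of differential linear logic.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Theorems \ref{enrich} and \ref{powers}, $\Aff(T)$ is measurable. An embedding is invertible on Weil spaces of maps and preserves each $J_R$. So the enrichment and the powers restrict to $\cX$, giving (2).

Assume (2). The Yoneda embedding $\bX\to[\bX^\op,\cV]$ is fully faithful and preserves powers. Applying $N$ gives a fully faithful $\cP$-functor which preserves powers by the $yR$. By Proposition \ref{model}, this is an embedding $\cX\to\cL^!$, giving (3).

Assume (3). Then $\cL^\op$ is complete. Also $\cL^!$ is locally presentable, so it has coreflexive equalizers. Thus $\cL^\op$ is admissible, giving (1).
\end{proof}

\begin{cor}
For any codifferential category, every small full tangent subcategory of $\cC^T$ embeds in the coalgebras of a closed model. If $\cC$ is admissible, the same holds for $\Aff(T)$.
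\end{cor}

\begin{proof}
The first is measurable by Theorem \ref{enrich}, and the second by Theorem \ref{powers}.
\end{proof}

For example, the second statement applies to affine $C^\infty$-schemes. The next result is a sufficient condition which mentions only the tangent structure.

\begin{cor}\label{retracts}
Let $\cX$ be a small tangent category. Suppose that each Weil space $\cX(X,Y)$ is empty or is a retract of $UM$ for some commutative monoid $M$. Then $\cX$ embeds in the coalgebras of a closed model.
\end{cor}

\begin{proof}
Take $k=\NN$. By Lemma \ref{taylor}, $N$ is fully faithful on cofree coalgebras. Idempotents split in $\cV$, so $N$ restricts to an equivalence from the retracts of cofree coalgebras, together with $0$, to the Weil spaces in the statement. This class of coalgebras is closed under finite products and, by (\ref{exp}), under $(-)^{D_R}$. Since $N$ preserves both operations, the enrichment and the powers of $\cX$ can be transported across the equivalence.
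\end{proof}

\begin{rem}
The corollary applies to smooth manifolds. If $O\subseteq\mathbb R^n$ is open, the Weil space of maps $X\to O$ is a union of connected components of $U(C^\infty(X,\mathbb R^n))$, and so it is empty or a retract. Every manifold is a retract of such an $O$.

It also applies to a cartesian differential category, where the Weil space of maps is $U(\cX(X,Y))$. In that case $\bX(X,Y)=Q(\cX(X,Y))$, and each representable presheaf is a cofree $!$-coalgebra. We recover an embedding in a coKleisli category, as in \cite{GL}.
\end{rem}

\subsection{Characteristic zero}

In this subsection $k$ is a field of characteristic zero. A {\it category with Weil functors} is a category with an action $(S,Y)\mapsto J_SY$ of the monoidal category of Weil $k$-algebras which preserves pullbacks in $S$. Restricting the action along $R\mapsto k[R]$ makes it a tangent category. Examples are smooth manifolds over $\mathbb R$ \cite{KMS}, complex manifolds over $\mathbb C$, and $k$-schemes with Weil restriction.

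A {\it model of synthetic differential geometry over $k$} \cite{Kock} is a Grothendieck topos with a commutative $k$-algebra $\mathsf R$ satisfying the Kock--Lawvere axiom. This says that $\mathsf R\ox_kS\to\mathsf R^{\Spec S}$ is invertible for each Weil $k$-algebra $S$, where $\Spec S$ is the object of algebra maps $S\to\mathsf R$. An object $Y$ is {\it microlinear} if $S\mapsto Y^{\Spec S}$ preserves pullbacks. The microlinear objects form a category with Weil functors, with $J_SY=Y^{\Spec S}$.

\begin{thm}\label{sdg}
Let $k$ be a field of characteristic zero. For a small tangent category $\cX$, the following are equivalent.
\begin{enumerate}
\item $\cX$ embeds in $\Aff(T)$ for some $k$-linear codifferential category.
\item $\cX$ embeds in the microlinear objects of a model of synthetic differential geometry over $k$.
\item $\cX$ embeds in a category with Weil functors.
\end{enumerate}
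If these hold and $k$ is algebraically closed, then in {\rm(1)} we may take $T$ to be the symmetric algebra monad on an abelian category with exact tensor product.
\end{thm}

\begin{proof}
By Theorem \ref{main} and Definition \ref{admissible}(c), condition (1) is equivalent to measurability. We have just seen that (2) implies (3).

Assume (3). A category with Weil functors is enriched in $\cP_k$, with hom-objects $S\mapsto\Hom(X,J_SY)$. The composite of $f\colon X\to J_SY$ and $g\colon Y\to J_SY'$ is $f;J_Sg$ followed by the map induced by multiplication $S\ox S\to S$. The object $J_SY$ is the power of $Y$ by the functor represented by $S$. The hom-objects preserve pullbacks, so by Proposition \ref{pointed} they are coalgebras. Since $N_k$ preserves products and exponentials by $S^*$, we obtain a $\cV$-category with powers by all $S^*$. Hence $\cX$ is measurable.

Now assume that $\cX$ is measurable. Use $N_k$ to regard $\bX$ as enriched in $\cP_k$, a base which goes back to Dubuc \cite{Dub2}, and put $\cE=[\bX^\op,\cP_k]$. This is the category of set-valued functors on a small category, and so it is a Grothendieck topos. The objects of that small category are pairs $(X,S)$, and an arrow $(X,S)\to(X',S')$ is an algebra map $S\to S'$ together with an element of $\bX(X',X)(S')$.

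Put $\mathsf R(X,S')=S'$. Then $\Spec S$ is the constant presheaf whose value is the functor represented by $S$. Taking the product with a constant presheaf is a copower, so exponentiating by it is a power, and powers are computed pointwise. Thus
\[F^{\Spec S}(X,S')=F(X,S\ox S')\qquad(F\in\cE).\]
For $F=\mathsf R$ this is the Kock--Lawvere axiom. For $F=\bX(-,Y)$ it shows that $F$ is microlinear, because $-\ox S'$ and $\bX(X,Y)$ both preserve pullbacks. The Yoneda embedding is fully faithful and preserves powers, so it gives (2).

Finally, over an algebraically closed field every cocommutative coalgebra is pointed. So in Proposition \ref{model}, $\cL^!$ is the category of all comonoids in $\cL$. Dually, $T$ is the symmetric algebra monad on $\cL^\op$. Its deriving transform is that of \cite[Theorem 3.4]{BLO}, since both are derivations with the same restriction to generators. The category $\cL^\op$ is abelian with exact tensor product, because everything is computed pointwise in vector spaces.
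\end{proof}

\section{An alternative description of $T$-derivations}

The construction of the last section can be applied to the $T$-algebras themselves. It then reduces the chain rule to the Leibniz rule. In this section $k$ is any field of characteristic zero. We assume that $\cC$ is small, which can be arranged by enlarging the universe.

\begin{thm}\label{ordinary}
Let $\cC$ be a small $k$-linear codifferential category. There is a $k$-linear abelian symmetric monoidal category $\cD$, with exact tensor product and a symmetric algebra monad, together with fully faithful functors
\[H\colon\cC^T\to Alg(\cD),\qquad H_A\colon A\text{-}Mod\to HA\text{-}Mod\quad(A\in\cC^T),\]
having the following properties.
\begin{enumerate}
\item The $T$-derivations $A\to M$ correspond bijectively, and naturally in $M$, to the ordinary derivations $HA\to H_AM$.
\item A universal $T$-derivation corresponds to a universal derivation. So if $\Omega^T_A$ exists, then $H_A(\Omega^T_A)$ is the module of K\"ahler differentials of $HA$ in $\cD$.
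\end{enumerate}
\end{thm}

We first need to identify some powers. Let $E$ be a finite-dimensional coalgebra with dual algebra $S$, and write $B[S]$ for the $T$-algebra $B^E$. For a finite-dimensional vector space $G$, we write $B[G]$ for the corresponding sum of copies of $B$.

\begin{lem}\label{trivext}
The algebra associated to $B[S]$ is the tensor product of $B$ and $S$. If $G$ is a finite-dimensional $S$-module, then $B[S\oplus G]=W(B[S],B[G])$ as $T$-algebras.
\end{lem}

\begin{proof}
The functor $B[-]$ preserves finite products, so for the first claim we may assume that $S$ is a Weil $k$-algebra. The claim holds for $S=k[Z_n]$ by Proposition \ref{W}(1). A general $S$ is a quotient of some $k[x_1,\dots,x_r]/(x_i^{n+1})$. This algebra embeds in $k[Z_{rn}]$, by sending each $x_i$ to the sum of its own set of $n$ generators. Both maps split linearly. So they induce $T$-algebra maps which are split epic and split monic in $\cC$, and these determine the multiplication and unit.

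For $G=S^n$, both sides of the second claim are the $n$-th fibre power of $B[S][\eps]$ over $B[S]$. In general, choose a surjection $S^n\to G$. The induced map is split epic in $\cC$, and it is a $T$-algebra map for both structures on its codomain. So the two structures agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
Let $\cL$ be the category of Proposition \ref{model} for the opposite of the $\cV$-category of $T$-algebras. Its objects are the linear functors $F$, with actions $F(B)\ox\Phi(B,B')\to F(B')$ which we write as $x;h$. Put $\cD=\cL^\op$. It is abelian with exact tensor product. It has a symmetric algebra monad, since a locally presentable closed symmetric monoidal category has cofree cocommutative comonoids \cite{Por}. Algebras, modules and derivations in $\cD$ are comonoids, comodules and coderivations in $\cL$, and we work in $\cL$.

\smallskip\noindent{\it Algebras.} Put $HA=\Phi(A,-)$. By the Yoneda lemma, comonoid maps $HA'\to HA$ are the group-like elements of $\Phi(A,A')$, that is, the $T$-algebra maps $A\to A'$. So $H$ is fully faithful.

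For a $T$-algebra map $j\colon A\to B$, call $h\in\Phi(A,B)$ {\it $j$-primitive} if $\Delta h=j\ox h+h\ox j$. Such pairs $(j,h)$ are the coalgebra maps out of $D$. So Theorem \ref{enrich} and Proposition \ref{W}(3) give:
\begin{equation}\label{prim}
\text{$\pi$ is a bijection from $j$-primitive elements to $T$-derivations $A\to B$ along $j$.}
\end{equation}

\noindent{\it Modules.} Write $A_M=W(A,M)$, with inclusion $i\colon A\to A_M$ and projection $p\colon A_M\to A$. By Proposition \ref{W}(2), the map $1\oplus\eps\colon A_M\to A_M[\eps]$, which multiplies $M$ by $\eps$, is a $T$-algebra map. It gives the group-like element $\theta_0=p;i$ of $\Phi(A_M,A_M)$ and a $\theta_0$-primitive element $\theta$. Here $\pi\theta$ is the projection onto $M$. The composite of $1\oplus\eps_1$ and $1\oplus\eps_2$ is $1\oplus\eps_1\eps_2$, whence
\[\theta;\theta=\theta,\qquad\theta;\theta_0=\theta_0;\theta=0.\]
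Define $H_AM=\theta;\Phi(A_M,-)$, and identify $HA$ with $\theta_0;\Phi(A_M,-)$ by $h\mapsto p;h$. Composition is a coalgebra map, so
\[\Delta(\theta;h)=\sum(\theta_0;h_1)\ox(\theta;h_2)+(\theta;h_1)\ox(\theta_0;h_2).\]
Thus $HA\oplus H_AM$ is a subcomonoid of $\Phi(A_M,-)$. It is the square-zero extension of $HA$ by a comodule structure on $H_AM$, whose coaction sends $\theta$ to $i\ox\theta$. By the Yoneda lemma, a map $H_AM\to F$ in $\cL$ is the same as an element $x\in F(A_M)$ with $x;\theta=x$, namely the image of $\theta$.

Let $M'$ be a second module, with corresponding $i'$ and $\theta'$, and put $j=p;i'$. Testing on $\theta'$, we see that a comodule map $H_AM'\to H_AM$ is a $j$-primitive element $h\in\Phi(A_M,A_{M'})$ with $\theta;h=h=h;\theta'$. For such an $h$, the $T$-derivation $\pi h$ has the form $0\oplus g$, and $g\colon M\to M'$ is $A$-linear by the Leibniz rule.

Conversely, let $g$ be $A$-linear. By Proposition \ref{W}(2) and (3), $0\oplus g$ is a $T$-derivation along $j$, so it equals $\pi h$ for a unique $j$-primitive $h$. Since $\theta;j=0=j;\theta'$, the elements $\theta;h$ and $h;\theta'$ are also $j$-primitive. They have the same image under $\pi$ as $h$, so they equal $h$ by (\ref{prim}). As $\pi$ preserves composition, $H_A$ is a fully faithful functor.

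\smallskip\noindent{\it Derivations.} Testing on $\theta$, a coderivation $H_AM\to HA$ is an $i$-primitive element $c\in\Phi(A,A_M)$ with $c;\theta=c$. For any $i$-primitive $c$, the element $c;\theta$ is again $i$-primitive, since $i;\theta=0$. So by (\ref{prim}), $c;\theta=c$ holds exactly when $\pi c$ factors through $M$. Hence $\pi$ gives a bijection from coderivations $H_AM\to HA$ to $T$-derivations $A\to M$. It is natural because $\pi$ preserves composition. This proves (1).

\smallskip\noindent{\it Universality.} Fix a $T$-algebra $B$ and a finite-dimensional comodule $G$ over $\Phi(A,B)$. Choose a finite-dimensional subcoalgebra $E\subseteq\Phi(A,B)$ over which $G$ is defined. Let $S=E^*$, and let $f\colon A\to B[S]$ correspond to the inclusion of $E$. Then $B[G^*]$ is an $A$-module by way of $f$. We claim that composition with $\pi$ gives bijections
\begin{align}
\{\text{coderivations }G\to\Phi(A,B)\}&\cong\{T\text{-derivations }A\to B[G^*]\},\label{bij1}\\
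\{\text{comodule maps }G\to H_AM(B)\}&\cong\{A\text{-linear maps }M\to B[G^*]\}.\label{bij2}
\end{align}
A coderivation is a coalgebra map $E\oplus G\to\Phi(A,B)$ extending the inclusion. So (\ref{bij1}) follows from Lemma \ref{trivext} and Proposition \ref{W}(3).

A comodule map in (\ref{bij2}) gives a coalgebra map $E\oplus G\to HA(B)\oplus H_AM(B)\subseteq\Phi(A_M,B)$, and hence a $T$-algebra map $A_M\to W(B[S],B[G^*])$. This has the form $f\oplus g$, because $\pi\theta_0$ and $\pi\theta$ are the projections onto $A$ and $M$. It preserves multiplication, so $g$ is $A$-linear. By Theorem \ref{enrich}(1), $g$ determines the comodule map.

Conversely, an $A$-linear $g$ gives a $T$-algebra map $f\oplus g$, and so a coalgebra map $w\colon E\oplus G\to\Phi(A_M,B)$. The $T$-algebra map $f\oplus\eps g$ can be factored in two ways. It is $1\oplus\eps$ followed by $(f\oplus g)[\eps]$. It is also $f\oplus g$ followed by the map induced by $1\oplus\eps\colon S\oplus G^*\to(S\oplus G^*)[\eps]$. Comparing the two resulting $T$-measurings by $D\times(E\oplus G)$ gives $\theta_0;w=w$ on $E$ and $\theta;w=w$ on $G$. So $w$ restricts to the inclusion of $E$ in $HA(B)$ and to a comodule map $G\to H_AM(B)$. This proves (\ref{bij2}).

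Now let $\del\colon A\to M$ be a universal $T$-derivation, with corresponding coderivation $c\colon H_AM\to HA$. Under (\ref{bij1}) and (\ref{bij2}), composition with $c_B$ becomes $g\mapsto\del;g$, which is bijective. Every comodule is a directed union of finite-dimensional ones. So $c_B$ is a universal coderivation into $\Phi(A,B)$, for each $B$.

Finally, let $F$ be an $HA$-comodule in $\cL$ with a coderivation to $HA$. For each $B$ there is a unique factorization $u_B\colon F(B)\to H_AM(B)$ by a comodule map. Regard $F(B)\ox\Phi(B,B')$ as a $\Phi(A,B')$-comodule by way of composition. The maps $x\ox h\mapsto u_{B'}(x;h)$ and $x\ox h\mapsto u_B(x);h$ are comodule maps with the same composite with $c_{B'}$. So they are equal, and $u$ is a map in $\cL$. This proves (2).
\end{proof}

\section{A tangent category which does not embed}

We finish by showing that the criterion of Theorem \ref{main} can fail, and for a reason which no single hom-object detects. In this section $k=\NN$, so the argument applies to every codifferential category. Lemma \ref{taylor} then gives $KUM=QM$, since both modules represent $M'\mapsto\cP(UM,UM')$.

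An affine $\QQ$-scheme $Y$ of finite type gives a Weil space $R\mapsto Y(\QQ[R])$, which preserves tangent limits. Let $\cZ$ be the full subcategory of $\cP$ on these Weil spaces. It is closed under each $(-)^{yR}$, which is Weil restriction. So it is an essentially small tangent category, and it has negatives.

\begin{thm}\label{counter}
No tangent functor from $\cZ$ to a tangent category of the form $\Aff(T)$ is faithful. However, each Weil space $\cZ(X,Y)$ is isomorphic to a Weil space of maps in the tangent category $\cV$ of $Q$-coalgebras.
\end{thm}

The idea is to find a function on a tangent bundle $JY$ which vanishes at every point with values in an object of $\cW$. The points of $Y$ will nevertheless force the existence of a further infinitesimal point of $JY$, at which the function does not vanish.

\subsection{The construction}

Let $P=\QQ[x_1,x_2,x_3]/(x_1^5,x_2^5,x_3^5)$. It acts, by $x_i=\del/\del t_i$, on the polynomials in $t_1,t_2,t_3$ of degree at most $4$ in each variable. These form a free $P$-module on the generator $\tau=(t_1t_2t_3)^4$. Put
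\[f=t_1^4+t_2^4+t_3^4+24\,t_1t_2t_3,\qquad I=\mathrm{ann}_P(f),\qquad\mathfrak a=\mathrm{ann}_P(I).\]
Then $Pf\subseteq\mathfrak a\tau$. Also $x_jx_l-x_i^3\in I$ whenever $\{i,j,l\}=\{1,2,3\}$. Let $V=U(\QQ^4)$ be affine $4$-space, with coordinates $(x_1,x_2,x_3,y)$, and consider the subscheme
\[\iota\colon Y=\Spec P[y]/(y^2,\,yI)\longrightarrow V.\]
We write a point of $JV(R)$ as $(x+x'\eps,\,y+y'\eps)$. Define $\sigma\colon JV\to U\QQ$ to be $x_1^4$ if $y'$ is a unit of $\QQ[R]$, and $0$ otherwise. This is natural in $R$, so it is a map of $\cZ$.

\begin{lem}\label{vanish}
The composite $J\iota;\sigma$ is the constant map $0$.
\end{lem}

\begin{proof}
Take a point of $JY(R)$ at which $y'$ is a unit. The equation $(y+y'\eps)^2=0$ gives $y=0$. The remaining equations then say that $x$ satisfies the relations of $P/I$. So $s=x_1x_2x_3$ equals $x_i^4$ for each $i$. Let $\vartheta$ be the Euler derivation of the graded algebra $\QQ[R]$. Then
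\[\vartheta s=\sum_ix_jx_l\,\vartheta x_i=\sum_ix_i^3\,\vartheta x_i=\tfrac34\,\vartheta s.\]
So $\vartheta s=0$, and $s$ is a constant. As $s$ is nilpotent, $s=0$.
\end{proof}

Identify the summand of $Q(\NN^3)$ indexed by $0$ with $\NN[t_1,t_2,t_3]$. Let $E$ be the submonoid generated by the eleven elements
\[1,\qquad t_i,\qquad t_i^2,\qquad g_i=t_i^3+6\,t_jt_l,\qquad f.\]
It is free on these generators, and it is a retract of $Q(\NN^3)$. Each generator is a rational multiple of a derivative of $f$, so $E\subseteq Pf$. Write $\overline q$ for $q$ regarded as an element of degree one in the summand of $QQ(\NN^3)$ indexed by $1$. The partition formula for $\delta$ gives
\begin{gather*}
\delta t_i=\overline{t_i},\qquad\delta(t_i^2)=\overline{t_i^2}+\overline{t_i}^{\,2},\qquad
\delta g_i=\overline{g_i}+3\,\overline{t_i}\;\overline{t_i^2}+\overline{t_i}^{\,3}+6\,\overline{t_j}\;\overline{t_l},\\
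\delta f=\overline f+24\,\overline{t_1}\;\overline{t_2}\;\overline{t_3}+\sum_i\Bigl(4\,\overline{t_i}\;\overline{g_i}+3\,\bigl(\overline{t_i^2}\bigr)^2+6\,\overline{t_i}^{\,2}\,\overline{t_i^2}+\overline{t_i}^{\,4}\Bigr).
\end{gather*}
So $\delta E\subseteq QE$. Since $Q$ preserves retracts, $E$ is a subcoalgebra.

The formal map $x\mapsto(x,\eps)$ from $\NN^3$ to $JV$ induces a coalgebra map $Q(\NN^3)\to KJV$. Let $u\colon E\to KJV$ be its restriction. Evaluation $JV\times yR_1\to V$ induces a map $KJV\times D\to KV$, and we let $u^\flat\colon E\times D\to KV$ be its composite with $u\times D$. Write $t_4$ for the fourth basis vector of $\QQ^4$. By (\ref{dformula}),
\begin{equation}\label{uflat}
u^\flat(q\ox1^*)=q,\qquad u^\flat(q\ox\eps^*)=q\,t_4,
\end{equation}
in the summand of $KV=Q(\QQ^4)$ indexed by $0$.

The composite $u;K\sigma$ is induced by the formal map $x\mapsto x_1^4$. The corresponding linear functional sends $t_1^4$ to $24$ and all other monomials to $0$. So on the generators of $E$ it is $24$ at $f$ and $0$ elsewhere. By the formula for $\delta f$,
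\begin{equation}\label{value}
(u;K\sigma)(f)=\br{0;24},\qquad\text{whereas}\qquad(u;K0)(f)=0.
\end{equation}

\begin{lem}\label{lift}
There is a coalgebra map $v\colon E\times D\to KY$ with $v;K\iota=u^\flat$.
\end{lem}

\begin{proof}
Write the generators of $Z=Z_{12}$ as $\eps_{ir}$, for $1\le i\le3$ and $1\le r\le4$, and put $\xi_i=\sum_r\eps_{ir}$. For $m\in\mathfrak a$, the pair $(\xi,\,m(\xi)\eps)$ is a point of $Y(Z\ox R_1)$. Write its image under the unit $Y\to NKY$ as
\[z_m=a+b(m)\,\eps,\qquad a,\,b(m)\in(KY)[Z].\]
Naturality of the unit has the following consequences.
\begin{itemize}
\item The element $a$ does not depend on $m$, by the substitution $\eps\mapsto0$.
\item The function $b$ is additive. For this, use the point $(\xi,\,m(\xi)\eps'+m'(\xi)\eps'')$ of $Y(Z\ox R_2)$ with the two projections and the sum. Also $b(0)=0$, by naturality for $Z\to Z\ox R_1$.
\item For each monomial $x^c$ we have $b(x^cm)=\xi^c\,b(m)$, by the substitution $\eps\mapsto\xi^c\eps$.
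\item Both $a$ and $b(m)$ are invariant under permuting the $\eps_{ir}$ with fixed $i$.
\end{itemize}
By the last point, the coefficient of a monomial of $Z$ depends only on its multidegree $n\in\{0,\dots,4\}^3$. Call these coefficients $a_n$ and $b_n(m)$, and write $b_{\rm top}$ for $b_{(4,4,4)}$. By the third point, with $c=(4,4,4)-n$,
\[b_{\rm top}(x^cm)=\lambda_n\,b_n(m),\qquad\lambda_n=\prod_i4!/n_i!.\]
Since $b$ is additive and $\mathfrak a$ is a $\QQ$-vector space, $b_n(m)=b_{\rm top}(x^cm/\lambda_n)$.

Let $\Gamma=\NN^{125}\oplus\mathfrak a$, and let $\gamma\colon\Gamma\to KY$ be the additive map given by the $a_n$ and by $b_{\rm top}$. We have shown that the image of $\gamma$ is the submonoid generated by the coefficients of all the $z_m$. By (\ref{dformula}), $\gamma;K\iota$ sends the generator indexed by $n$ to $t^n$, and sends $m\in\mathfrak a$ to $(m\tau)\,t_4$. So $\gamma;K\iota$ is injective, and it remains so after tensoring with $\QQ$. Each $\Sym^r\Gamma$ is a direct sum of copies of $\NN$ and $\QQ$, so it embeds in its rationalization. It follows that $Q(\gamma;K\iota)$ is injective too.

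Since $E\subseteq Pf\subseteq\mathfrak a\tau$, equation (\ref{uflat}) shows that $u^\flat$ factors through $\gamma;K\iota$. This defines an additive map $v$, with values in the image of $\gamma$, such that $v;K\iota=u^\flat$.

It remains to show that $v;\omega=\omega;Qv$. We have $\omega z_m=\br{z_m}$, and $z_m$ lifts along $\gamma$. So $\omega$ maps the image of $\gamma$ into the image of $Q\gamma$. Both sides of the required equation therefore take values in the image of $Q\gamma$, on which $QK\iota$ is injective. They agree after composition with $QK\iota$, because $u^\flat$ and $K\iota$ are coalgebra maps.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $F\colon\cZ\to\Aff(T)$ be a tangent functor. Put $\Psi X=\Phi(FX,F1)$, which defines a functor $\cZ\to\cV$. As a $\cP$-functor, $F$ gives maps $X\cong\cZ(1,X)\to N\Psi X$. Their transposes form a natural transformation $\alpha\colon K\to\Psi$.

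Since $F$ preserves tangent bundles, the comparison $\chi$ gives maps $\Psi JX\times D\to\Psi X$, natural in $X$. Since $F$ preserves enriched composition, $\alpha$ carries the evaluation maps $KJX\times D\to KX$ to these. For $w\colon E\to\Psi JX$, let $w^\flat\colon E\times D\to\Psi X$ be the resulting composite. As $E$ is free of finite rank, $w\mapsto w^\flat$ is a bijection by Lemma \ref{weak}.

Take $v$ as in Lemma \ref{lift}, and let $w\colon E\to\Psi JY$ be the map with $w^\flat=v;\alpha_Y$. Then
\[(w;\Psi J\iota)^\flat=v;\alpha_Y;\Psi\iota=v;K\iota;\alpha_V=u^\flat;\alpha_V=(u;\alpha_{JV})^\flat,\]
so $w;\Psi J\iota=u;\alpha_{JV}$. By Lemma \ref{vanish},
\[u;K\sigma;\alpha_{U\QQ}=w;\Psi(J\iota;\sigma)=w;\Psi(J\iota;0)=u;K0;\alpha_{U\QQ}.\]
Evaluating at $f$ and using (\ref{value}) gives $\alpha_{U\QQ}\br{0;24}=0$. Now $\br{24\eps}=\br0+\br{0;24}\eps$. So the points $24\eps$ and $0$ of $U\QQ(R_1)$ have the same image in $N\Psi(U\QQ)(R_1)$. In other words, $F$ identifies two distinct maps $1\to J(U\QQ)$, and it is not faithful.

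For the second statement, note that $\cV$ is the tangent category $\cL^!$ of Proposition \ref{model} for the terminal $\cV$-category. Any object $Y'$ of $\cZ$ is the equalizer of two polynomial maps $U(\QQ^n)\rightrightarrows U(\QQ^r)$. By Lemma \ref{taylor}, these come from coalgebra maps $Q(\QQ^n)\rightrightarrows Q(\QQ^r)$. If $E'$ is their equalizer in $\cV$, then $Y'\cong NE'$. Hence
\[\cZ(X,Y')(R)=\cP(X\times yR,\,NE')\cong\cV(KX\times D_R,\,E'),\]
naturally in $R$. This is the Weil space of maps from $KX$ to $E'$ in $\cV$.
\end{proof}

Corollary \ref{retracts} gives a condition on the individual Weil spaces of maps which is sufficient for an embedding. Theorem \ref{counter} shows that no condition of this kind is also necessary. Any such condition would hold throughout $\cV$, and hence in $\cZ$.

\end{document}
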